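\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks,citecolor=cyan]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand\R{\mathbb R}
\def\B{\{0,1\}}
\def\pmone{\{-1,1\}}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Fourier bounds for product tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Lee's bounds (CCC 2019) on the Fourier spectrum of
product tests. If $f$ is a product of $k$ functions with range $[-1,1]$ on
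disjoint $m$-bit inputs, then for all $d\ge1$,
\[
  \sum_{\abs{S}=d}\abs{\hat f_S}
  = O\Bigl(\min\bigl\{m,\sqrt{m\log(2+k/d)}\bigr\}\Bigr)^d .
\]
We also recover Lee's sharper bound for factors whose expectations are bounded
away from $\pm1$. The constants improve throughout, and we find the optimal base
in the $O(m)^d$ bound.

The proof treats all levels at once, through a generating function that is
multiplicative over the factors. Each factor is handled by H\"older's inequality
and the expansion of one even power. No hypercontractivity, level-$d$ inequality
or Schur-convexity is needed.
\end{abstract}

\section{Introduction}

This note concerns the Fourier coefficients of the following class of functions.

\begin{definition}[Product tests]
Let $I_1,\ldots,I_k\subseteq[n]$ be pairwise disjoint sets of size at most $m$,
and let $f_i\colon\B^{I_i}\to[-1,1]$. We call $f(x)=\prod_{i=1}^k f_i(x_{I_i})$
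a \emph{product test} with $k$ functions of input length $m$.
\end{definition}

Combinatorial rectangles and read-once $\mathbb F_2$-polynomials are two
examples. Gopalan, Kane and Meka~\cite{GKM15} studied such tests for fixed sets
$I_i$, and Haramaty, Lee and Viola~\cite{HLV18} for arbitrary ones.

Write $\chi_S(x)=(-1)^{\sum_{j\in S}x_j}$ and $\hat f_S=\E[f\chi_S]$, where all
expectations are over the uniform distribution. Throughout, $m$ and $k$ are
positive integers.

\begin{definition}[Fourier weight]
For $f\colon\B^n\to\R$, an integer $d\ge0$ and a real $t>0$, the \emph{level-$d$
weight} and the \emph{damped weight} of $f$ are
\[
  W_{1,d}[f]:=\sum_{\abs{S}=d}\abs{\hat f_S}
  \qquad\text{and}\qquad
  L_t[f]:=\sum_{S\subseteq[n]}t^{\abs{S}}\abs{\hat f_S}
        =\sum_{d\ge0}t^d\,W_{1,d}[f].
\]
\end{definition}

Lee~\cite{Lee19} proved two upper bounds on $W_{1,d}$ for product tests
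(Theorems~3 and~4 in the first arXiv version). We reprove both in slightly
stronger forms. The first applies when no factor is too biased.

\begin{restatable}{theorem}{thmbias}\label{thm:bias}
Let $f$ be a product test with functions $f_1,\ldots,f_k$ of input length $m$.
If $c\ge0$ and $\abs{\E[f_i]}\le1-2^{-cm}$ for all $i$, then for all $d\ge1$,
\[
  W_{1,d}[f]\le\bigl(2\sqrt{m(cm+2)}\bigr)^d .
\]
In particular, $W_{1,d}[f]\le(4\sqrt c\cdot m)^d$ when $cm\ge1$.
\end{restatable}

Lee states the bound as $(72\sqrt c\cdot m)^d$. That form implicitly assumes
that $cm$ is not tiny: the one-bit function $(-1)^{x_1}$ meets the hypothesis for
every $c>0$ and has $W_{1,1}=1$. Lee's proof gives $(128e^3m(cm+1))^{d/2}$, which
reduces to the stated form once $cm$ is about $1$ or more.
Theorem~\ref{thm:bias} improves on this estimate for every $c$, and yields the
constant $72$ whenever $cm\ge1/600$.

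The second bound makes no assumption on the expectations.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
Let $f$ be a product test with $k$ functions of input length $m$. For all
$d\ge1$,
\[
  W_{1,d}[f]\le\bigl(7\sqrt{m\ln(2+8k/d)}\bigr)^d
            \le\bigl(7\sqrt{m\ln(4ek)}\bigr)^d .
\]
\end{restatable}

The bound in~\cite{Lee19} is $(85\sqrt{m\ln(4ek)})^d$.

The headline result of~\cite{Lee19} is the bound $O(m)^d$ for Boolean factors,
which comes from the case $c=1$ of Theorem~\ref{thm:bias}. It turns out to hold
for all product tests, with an even shorter proof and an optimal base.

\begin{restatable}{theorem}{thmsharp}\label{thm:sharp}
Let $f$ be a product test of input length $m$. For all $d\ge1$,
\[
  W_{1,d}[f]\le(2^{1/m}-1)^{-d}\le(m/\ln2)^d .
\]
\end{restatable}

\begin{restatable}{claim}{claimlower}\label{claim:lower}
If $0<b<(2^{1/m}-1)^{-1}$, then some product test $f$ with $\pmone$-valued
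functions of input length $m$ has $W_{1,d}[f]>b^d$ for some $d\ge1$.
\end{restatable}

\paragraph{Pseudorandom generators.}
Lee applies the Fourier bounds to obtain generators for product tests, including
one of seed length $\tilde O(m+\log(n/\varepsilon))$ for Boolean factors. That
analysis uses the bounds as a black box, so the proofs below can be substituted
into it. We do not revisit the generators themselves.

\paragraph{Earlier proofs.}
The argument in~\cite{Lee19} expands $W_{1,d}[f]$ over all ways of distributing
the degree $d$ among the factors. It bounds each term by a level-$d$ inequality,
derived from the hypercontractive tail bound for low-degree polynomials. It then
maximizes the sum over the $k$ expectations, using Maclaurin's inequality for the
first theorem and Schur-concavity for the second. B{\l}asiok et
al.~\cite{BIJ21} later proved a composition theorem that allows more general
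outer functions and takes level bounds on the inner functions as a hypothesis.
Lee, Pyne and Vadhan~\cite{LPV22} applied it to a generalization of product
tests.

The two works closest to our argument both predate~\cite{Lee19}. Chen, Steinke
and Vadhan~\cite[Section~3]{CSV15} bound the Fourier growth of read-once
$\mathrm{AC}^0$ by showing that each factor of an AND has damped weight at most
$1+\varepsilon$, and multiplying. (See also~\cite{RSV13} for damped weights.) We
follow this plan. Defant, Masty{\l}o and P\'erez~\cite{DMP18}, motivated by
Bohr's theorem on power series, ask for which $t$ a single function
$g\colon\B^m\to[-1,1]$ must satisfy $L_t[g]\le1$. They show that the threshold is
$2^{1/m}-1$ in general (their Theorem~2.1). Using hypercontractivity, they show
that it is $\Theta(1/\sqrt{m\log(2/\delta)})$ when $\abs{\E[g]}\le1-\delta$ and
$\delta\ge2^{-m}$ (their Theorem~5.1).

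Putting these two works together already gives Theorem~\ref{thm:sharp}, and
Theorem~\ref{thm:bias} up to the constant, although we have not seen this
observed. The one-factor computations in our proofs of Theorem~\ref{thm:sharp}
and Claim~\ref{claim:lower} are those of~\cite{DMP18}. Beyond making this
connection, our contribution is Lemma~\ref{lemma:one} below. It replaces
hypercontractivity by a direct calculation, and it covers factors of every bias,
so that Theorems~\ref{thm:bias} and~\ref{thm:general} each follow by choosing one
parameter.

\subsection{Techniques}

The damped weight of a product test is the product of the damped weights of its
factors. Hence if every factor has $L_t[f_i]\le1$, then $W_{1,d}[f]\le t^{-d}$
for all $d$. We can even afford $L_t[f_i]\le1+d/k$, at the price of a factor
$e^d$. There is no sum over degree patterns to estimate, and no optimization over
the expectations.

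It remains to bound one factor. After a shift, this means bounding $L_t[h]$ for a
$[0,1]$-valued function $h$ in terms of its mean. We write $L_t[h]=\E[hP]$, where
$P$ has Fourier coefficients $\pm t^{\abs S}$, and apply H\"older's inequality.
This kind of duality is the usual first step toward level-$d$
inequalities~\cite{Tal96,OD14}, and it is normally followed by hypercontractivity.
Here the magnitudes of the coefficients of $P$ are known and only the signs are
not. An even moment of $P$ is largest when all signs are positive, which is the
majorant principle of Hardy and Littlewood~\cite{HL35}. With positive signs $P$
becomes $\prod_j(1+t(-1)^{x_j})$, whose moments can be computed one bit at a time.

\paragraph{Organization.}
Section~\ref{sec:spectrum} derives the theorems and the lower bound, and
Section~\ref{sec:one} proves Lemma~\ref{lemma:one}. None of the proofs relies on
a result cited above.

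\section{Fourier spectrum of product tests}\label{sec:spectrum}

Theorems~\ref{thm:bias} and~\ref{thm:general} rest on the following estimate for
a single function, whose proof is in Section~\ref{sec:one}.

\begin{restatable}{lemma}{lemmaone}\label{lemma:one}
Let $g\colon\B^m\to[-1,1]$ and $\alpha:=(1-\abs{\E[g]})/2$. Let $r$ be a positive
integer and $t:=1/(2\sqrt{rm})$. Then
\[
  L_t[g]\le1+4\max\{0,\,2^{-r}-\alpha\}.
\]
\end{restatable}

Adding dummy variables does not change $L_t$, so we regard each $f_i$ as a
function of exactly $m$ bits when bounding $L_t[f_i]$. The next fact passes from
the factors to the product.

\begin{fact}\label{fact:product}
For a product test $f=\prod_{i=1}^kf_i$ and any $t>0$ and $d\ge0$,
\[
  t^d\,W_{1,d}[f]\le L_t[f]=\prod_{i=1}^kL_t[f_i].
\]
\end{fact}

\begin{proof}
The left side is one of the nonnegative terms of $L_t[f]$. Since the $I_i$ are
disjoint, multiplying the Fourier expansions of the $f_i$ gives
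$\hat f_{S_1\cup\cdots\cup S_k}=\prod_i(\hat f_i)_{S_i}$ for $S_i\subseteq I_i$,
and all other coefficients of $f$ vanish. Take absolute values, multiply by
$\prod_it^{\abs{S_i}}$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Take $r:=\ceil{cm}+1\le cm+2$. Each factor has
$(1-\abs{\E[f_i]})/2\ge2^{-cm-1}\ge2^{-r}$, so $L_t[f_i]\le1$ by
Lemma~\ref{lemma:one}. Fact~\ref{fact:product} gives
$W_{1,d}[f]\le t^{-d}=(2\sqrt{rm})^d$. If $cm\ge1$ then $r\le3cm$, which gives
the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $r:=\ceil{\log_2(1+4k/d)}\le\log_2(2+8k/d)$. By Lemma~\ref{lemma:one},
$L_t[f_i]\le1+4\cdot2^{-r}\le1+d/k$. Fact~\ref{fact:product} gives
\[
  W_{1,d}[f]\le t^{-d}(1+d/k)^k\le\bigl(2e\sqrt{rm}\bigr)^d .
\]
To finish, note that $2e/\sqrt{\ln2}<7$ and $2+8k/d\le10k\le4ek$.
\end{proof}

The remaining theorem does not need Lemma~\ref{lemma:one}.

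\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $t:=2^{1/m}-1\ge(\ln2)/m$. Let $g$ be a factor, negated if necessary so that
$\E[g]\ge0$, and let $\delta:=1-\E[g]$. As $1-g\ge0$, every $S\ne\emptyset$ has
$\abs{\hat g_S}=\abs{\E[(1-g)\chi_S]}\le\delta$. Therefore
\[
  L_t[g]\le(1-\delta)+\delta\bigl((1+t)^m-1\bigr)=1,
\]
and Fact~\ref{fact:product} gives $W_{1,d}[f]\le t^{-d}$.
\end{proof}

\subsection{Lower bound}

As in~\cite{Lee19}, the extremal example is built from the OR function.

\begin{proof}[Proof of Claim~\ref{claim:lower}]
Let $g\colon\B^m\to\pmone$ equal $-1$ at the all-zero input and $1$ elsewhere.
Then $\hat g_\emptyset=1-2^{1-m}$ and $\abs{\hat g_S}=2^{1-m}$ for
$S\ne\emptyset$. Fix $t$ with $2^{1/m}-1<t<1/b$, so that
\[
  L_t[g]=1+2^{1-m}\bigl((1+t)^m-2\bigr)>1 .
\]
Let $f$ be the product of $k$ copies of $g$ on disjoint inputs. If
$W_{1,d}[f]\le b^d$ for all $d\ge1$, then
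$L_t[g]^k=L_t[f]\le\sum_{d\ge0}(bt)^d=1/(1-bt)$. This fails for large $k$.
\end{proof}

\section{The inequality for one function}\label{sec:one}

We now prove the lemma, restated here.

\lemmaone*

\begin{proof}
Negating $g$ if necessary, assume $\E[g]\ge0$. The function $h:=(1-g)/2$ has
range in $[0,1]$ and mean $\alpha$. Since $\abs{\hat g_\emptyset}=1-2\alpha$ and
$\abs{\hat g_S}=2\abs{\hat h_S}$ for $S\ne\emptyset$,
\[
  L_t[g]=(1-2\alpha)+2(L_t[h]-\alpha)=1-4\alpha+2L_t[h].
\]
So it suffices to show $L_t[h]\le2\beta$, where $\beta:=\max\{\alpha,2^{-r}\}$.

Choose $\sigma_S\in\pmone$ with $\sigma_S\hat h_S=\abs{\hat h_S}$, and set
\[
  P:=\sum_{S\subseteq[m]}\sigma_S\,t^{\abs S}\chi_S,
  \qquad
  R:=\sum_{S\subseteq[m]}t^{\abs S}\chi_S
    =\prod_{j=1}^m\bigl(1+t(-1)^{x_j}\bigr).
\]
Then $L_t[h]=\E[hP]$. Let $q:=2r$ and expand $P^q$. Each product
$\chi_{S_1}\cdots\chi_{S_q}$ has expectation $0$ or $1$, so replacing every
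$\sigma_S$ by $1$ cannot decrease $\E[P^q]$. Hence
\[
  \E[P^q]\le\E[R^q]
  =\Bigl(\frac{(1+t)^q+(1-t)^q}{2}\Bigr)^m
  \le\cosh(qt)^m\le e^{q^2t^2m/2}=e^{r/2}\le2^r ,
\]
where we used $0\le1\pm t\le e^{\pm t}$ and $\cosh y\le e^{y^2/2}$.

Finally apply H\"older's inequality. Since $q$ is even, $0\le h\le1$ and
$2^r\beta\ge1$,
\[
  L_t[h]^q
  \le\E\bigl[h^{q/(q-1)}\bigr]^{q-1}\,\E[P^q]
  \le\beta^{q-1}\,2^r
  \le\beta^q\,2^{2r}
  =(2\beta)^q . \qedhere
\]
\end{proof}

\end{document}
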